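# Polynomial-Area Smooth Orthogonal Layouts of Biconnected 4-Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a *smooth orthogonal layout* of a planar graph of maximum degree four, every edge is a smooth sequence of axis-parallel segments and circular arcs. Alam *et al.* [LATIN14] proved that two pieces per edge always suffice and that one piece does not. Their layouts may have super-polynomial area, and they asked whether polynomial area can be achieved.

First, we answer this question positively for all biconnected graphs. Every such graph on $n$ vertices has a layout with two pieces per edge and area $O(n^4)$. If the graph is not 4-regular, the area is $O(n^3)$, which matches their bound for maximum degree three.

Second, we obtain the same bounds for graphs with cut-vertices, provided that one edge in each block may have three pieces. We do not settle whether these exceptional edges can be avoided.

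## 1 Introduction

Smooth orthogonal layouts, introduced by Bekos *et al.* [5], keep the four ports of an orthogonal drawing and replace its bends by circular arcs. They apply to *4-planar graphs*, that is, simple planar graphs of maximum degree at most four. The *complexity* of an edge is its number of segments and arcs. An *SC$_k$-layout* is a layout in which every edge has complexity at most $k$.

Low complexity and small area are hard to combine, because the width of an arc determines its height. Making room for one arc enlarges the arcs around it, and the effect can multiply along a sequence of nested cycles.

**Related Work.** Bekos *et al.* [5] construct SC$_3$-layouts of biconnected 4-planar graphs. Alam *et al.* [1] construct SC$_2$-layouts of all 4-planar graphs and give infinitely many biconnected ones with no SC$_1$-layout. Their area is cubic for maximum degree three. For maximum degree four it may be super-polynomial, and they leave the existence of polynomial-area SC$_2$-layouts open. They also show that SC$_1$-layouts of biconnected graphs can require exponential area. Later work treats SC$_1$-layouts [4], the relation to octilinear drawings [3], and 1-planar graphs [2]. To our knowledge, no polynomial bound was known for SC$_2$-layouts of biconnected 4-planar graphs.

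**Our results.** Let $G$ be a connected 4-planar graph with $n$ vertices.

- If $G$ is biconnected, it has an SC$_2$-layout on an $O(n^2)\times O(n^2)$ grid. Unless $G$ is 4-regular, an $O(n)\times O(n^2)$ grid suffices (Theorem 1).
- In general, the same bounds hold if one edge per block may have complexity three (Theorem 2). For graphs with cut-vertices, this falls short of a full answer to the question in [1].

Like the orthogonal drawing algorithms of [6, 8] and the algorithm of [1], we assign ports along an $st$-ordering. Like [1, 5], we stretch an orthogonal drawing to make room for arcs. However, we stretch by more than a constant factor in one direction only. This works if every U-shaped edge can turn immediately at an end-vertex (Section 3). Our main contribution is a way to choose the embedding and the ordering so that this always holds (Section 4).

## 2 Definitions

**Layouts.** In a *smooth orthogonal layout*, vertices are distinct grid points and edges are non-crossing simple curves. Each edge consists of axis-parallel segments and of quarter, half, or three-quarter circles with axis-parallel end tangents. Consecutive pieces join smoothly at grid points. The edges at a vertex use distinct *ports* $N,E,S,W$. The *area* is that of the bounding box.

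**Schemes.** A *monotone drawing* is a plane drawing in which every edge is an $x$-monotone curve, directed from left to right. The in-edges of a vertex are ordered from top to bottom, and so are its out-edges. A *scheme* is a monotone drawing with a *tail port* and a *head port* for every edge, such that at each vertex:

- no port is used twice;
- the ports of the in-edges form a subsequence of $(N,W,S)$;
- the ports of the out-edges, if there are any, are $(E)$, $(N,E)$, $(E,S)$, or $(N,E,S)$.

A source may also have out-ports $(W,N,E,S)$ or $(N,E,S,W)$. Its out-edge at port $W$ is then an *upper* or a *lower curl*, respectively. The *$N$-edge* of a vertex is its out-edge at port $N$, and similarly for $E$ and $S$. *Reflection* always refers to a horizontal line, so it exchanges $N$ with $S$.

An edge *falls* if its head port is $N$, or if its head has out-ports $(N,E,S)$ and both the $N$-edge and the $E$-edge of its head fall. An edge *rises* if it falls in the reflected scheme. A head with three out-edges is entered at $W$. By following $E$-edges, we see that no edge both falls and rises.

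A scheme is *good* if the following conditions and their reflections hold.

- **(G1)** If the $N$-edge of $u$ has head port $N$, then the $E$-edge of $u$ falls.
- **(G2)** If $u$ has an upper curl, then its head port is $N$, and the $N$-edge and the $E$-edge of $u$ fall.

**Networks.** A *network* $(H,s,t)$ is a connected embedded 4-planar graph with distinct vertices $s,t$ on the outer face, such that

$$\text{for every vertex } c,\text{ each component of } H-c \text{ contains } s \text{ or } t. \tag{$*$}$$

Its outer boundary consists of a *top path* and a *bottom path* from $s$ to $t$. An *$st$-ordering* starts with $s$, ends with $t$, and gives every other vertex an earlier and a later neighbor.

We use the following standard facts [7]. An $st$-ordering yields a monotone drawing with the given embedding. The edges leaving a prefix of the ordering form the *frontier*, which is ordered from top to bottom. The in-edges of the next vertex are consecutive in the frontier and get replaced by its out-edges. The top and bottom paths are directed, and every inner face is bounded by two directed paths.

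A *good scheme of a network* has no curls, has $s$ as its only source and $t$ as its only sink, and leaves the head ports at $t$ unassigned. It satisfies (G1) and its reflection, and their conclusions are also required for every $N$-edge or $S$-edge that ends in $t$. Hence it is good however the ports at $t$ are chosen. It may use a different embedding of $H$.

## 3 From Schemes to Layouts

**Lemma 1.** *A connected $n$-vertex graph with a good scheme has a smooth orthogonal layout on an $O(n)\times O(n^2)$ grid in which curls have complexity three and all other edges have complexity at most two. If the scheme has only one source, there is an SC$_2$-layout of this size.*

*Proof.* We remove the U-shaped edges, draw the result orthogonally, and then redraw each row locally.

*Combs.* The *upper hooks* form the smallest vertex set that contains

- the tail of every upper curl and of every edge with port $N$ at both ends, and
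- the head of every $N$-edge or $E$-edge of an upper hook whose head port is not $N$.

Since the scheme is good, the $N$-edge and the $E$-edge of an upper hook fall. Such an edge is a *tooth* if its head port is $N$, and a *link* otherwise. Upper curls also count as teeth. The head of a link has out-ports $(N,E,S)$ and no other in-edge. Thus, the upper hooks and their links form rooted trees, the *upper combs*. Lower hooks and lower combs are defined by reflection. Since no $E$-edge both falls and rises, all combs are vertex-disjoint.

For an upper hook $u$, define a list $L(u)$. It consists of $u$, followed by the lists of its $E$-edge, its $N$-edge, and its curl, if it has one. The list of a link is the list of its head. The list of a tooth is a single new node.

Replace each upper comb with root $r$ by a directed path through $L(r)$, whose edges have tail port $E$ and head port $W$. Each tooth now starts at port $S$ of its own node. All other edges at the hooks, apart from the links, are kept.

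Only $r$ has in-edges from outside the comb, and the edges leaving the comb appear from bottom to top in the order of $L(r)$. So we still have a monotone drawing whose ports respect the order of the edges. Treat the lower combs symmetrically. Now there is no curl, and no edge has the same port at both ends.

*An orthogonal drawing.* Replace every edge by a staircase that uses the prescribed ports and never moves left. Its net rotation is $0^\circ$ or $\pm90^\circ$, since $\pm180^\circ$ would need equal ports.

By Tamassia's theorem [9], a choice of angles and bends for a connected plane graph is realizable if and only if the angles at each vertex sum to $360^\circ$ and each face boundary turns by $360^\circ$, with the opposite sign for the outer face. Cancelling consecutive opposite bends preserves these conditions. We thus get a planar orthogonal drawing $\Gamma$ with the same ports and at most one bend per edge. No edge moves left. After deleting empty rows and columns, $\Gamma$ has size $O(n)\times O(n)$.

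*Boxes.* Multiply the $x$-coordinates by 4. Let $w$ be the resulting width, let $D=2w+n$, and multiply the $y$-coordinates by $3D$.

Consider a maximal horizontal segment $[a,b]\times\{h\}$ of $\Gamma$, possibly a single vertex. Its *box* is $[a-1,b]\times[h-D,h+D]$. The boxes are disjoint, and each meets $\Gamma$ only in its segment and the vertical segments attached to it. We may therefore redraw the boxes independently.

A bend lies at an end of a maximal horizontal segment. If the horizontal part of its edge has length $\rho$, replace that part, and a length $\rho$ of the vertical part, by a quarter circle. Nothing else in the box lies in the open $x$-range of this arc. The edge now has two pieces.

*Drawing a comb.* The last node of a comb has no $E$-edge. So a box contains at most one comb, at its right end. All teeth are vertical in $\Gamma$. We describe an upper comb.

Every hook keeps its column. The root keeps its height. The head of an $E$-link gets the height of its tail, and the head of an $N$-link lies one unit below its tail. The vertical segments at the $S$-ports are shortened accordingly.

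Let $u=(x_u,y_u)$ be a hook. For a link or tooth of $u$, let $x$ be the column of the first entry of its list, and let $d=x-x_u$. We draw it as follows.

| Edge | Route from $u$ |
|---|---|
| $E$-link | horizontal segment |
| $E$-tooth | quarter circle to $(x,y_u-d)$, then vertically down |
| $N$-link | upper half circle to $(x-1,y_u)$, then quarter circle to $(x,y_u-1)$ |
| $N$-tooth | upper half circle to $(x,y_u)$, then vertically down |
| curl | quarter circle to $(x_u-1,y_u+1)$, upper half circle to $(x,y_u+1)$, then vertically down |

Ignore the curl at first. We claim that the drawing of the subtree of $u$ is plane, lies in the $x$-range of $L(u)$, and lies on or below the upper half circle that spans this range at height $y_u$.

By induction, the $E$-edge and its subtree lie below a half circle that starts at $u$ and ends at least four units before the first column of the $N$-edge's list. The $N$-edge passes around this region. Its own subtree lies to its right and starts lower than $u$. The claim follows. A curl passes around the whole region, so it causes no crossing either.

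Finally, suppose that there is only one source $u$ and that it has a curl, say an upper one. Then nothing else lies to the left of $u$. Replace the two arcs of the curl by the three-quarter circle with center $(x_u,y_u+d)$ that runs clockwise from $u$ to $(x,y_u+d)$, and extend the vertical segment. To the right of $u$, this arc stays in the box and has height at least $y_u+d$, while the rest of the comb has height at most $y_u+d/2$. The width at most doubles. ∎

## 4 Good Schemes of Networks

We prove the next two lemmas together, by induction on the number of vertices.

**Lemma 2.** *Every network $(H,s,t)$ with $\deg(s)\le3$ has a good scheme. Moreover, let $z\ne t$ be a vertex of the top path with $\deg(z)\le3$, and with $\deg(z)\le2$ if $z=s$. Then we may require that $z$ stays on the top path, that its port $N$ is unused, and that it is entered at $W$ if it has exactly one in-edge.*

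**Lemma 3.** *Let $(H,s,t)$ be a network with $\deg(s)=3$. Suppose that*

*(a) $\deg(t)\le2$, or*

*(b) $s$ and $t$ are not adjacent and all other vertices have even degree.*

*Then there is a good scheme in which the $E$-edge of $s$ falls, and the $N$-edge of $s$ either falls or is the top in-edge of $t$.*

### 4.1 Pockets

We build an $st$-ordering by *processing* vertices, keeping the graph $K$ induced by the unprocessed vertices connected. A *branch* of $K$ is a component of $K-m$ that does not contain $t$, for some vertex $m$. Every vertex outside a branch can reach $t$ without entering the branch.

**Observation 1.** *Two intersecting branches are nested.*

*Proof.* Let $X$ and $X'$ be cut off by $m$ and $m'$. If $m'\notin X$, then $X\subseteq X'$, and symmetrically. If $m'\in X$ and $m\in X'$, then $X\cup X'$ is disconnected from $t$, a contradiction. ∎

A *pocket* of a frontier edge $e=(u,w)$ is a branch $P$ that is entered by $e$ and by no other frontier edge. The vertex $m$ that cuts it off is its *exit*, and the edges between $P$ and $m$ are its *exit edges*. By $(*)$, $(H[P\cup\{m\}],w,m)$ is a smaller network, and any embedding of it can be put in its place. By induction, we can *fill* $P$ in three ways.

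- *Neutral.* Apply Lemma 2, and give $e$ head port $W$.
- *Falling.* This is allowed if there is one exit edge, or if there are two and they have head ports $(N,W)$. If $w$ has at most two out-edges, apply Lemma 2 with $z=w$ and give $e$ head port $N$. Otherwise, apply Lemma 3(a) and give $e$ head port $W$.
- *Rising.* This is the reflection of falling.

A falling filling makes $e$ fall. Indeed, if $w$ has three out-edges and is adjacent to $m$, then $(*)$ forces a second exit edge, so the top exit edge has head port $N$.

### 4.2 The Sweep

The sweep takes a network and, optionally, a vertex $z$ as in Lemma 2. It declares some vertices *active*. When $u$ becomes active, we take the largest pocket of its $E$-edge and declare all its vertices processed. The pocket is filled later. Its exit edges form the *bundle* of $u$. If there is no pocket, the bundle is the $E$-edge itself. The common head of the bundle is the *target* of $u$. A frontier edge that is in no bundle is *plain*.

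We process $s$ first and $t$ last. In between, we repeatedly process a vertex $v\ne t$ that has a plain in-edge and is not a cut-vertex of $K$.

A single in-edge gets port $W$, and three in-edges get $(N,W,S)$. A single out-edge gets port $E$, and three out-edges get $(N,E,S)$. Pairs of edges get their ports according to the *slant* of the vertex:

| Slant | Two in-edges | Two out-edges |
|---|---|---|
| descending | $(N,W)$ | $(E,S)$ |
| ascending | $(W,S)$ | $(N,E)$ |

When we process $v\neq t$, we apply the first rule that fits.

- **(R1)** If $v$ has three out-edges, it is active.
- **(R2)** If $v=z$, it is descending and active if it has two out-edges, and ascending otherwise.
- **(R3)** Suppose that $v$ has exactly two in-edges. If the top one is in the bundle of a vertex with an $N$-edge, then $v$ is descending. If the bottom one is in the bundle of a vertex with an $S$-edge, then $v$ is ascending. In either case, $v$ is active if it has two out-edges.
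- **(R4)** Otherwise, $v$ is not active and its slant is chosen later.

The two cases of (R3) exclude each other, since $v$ has a plain in-edge.

**Lemma 4.** *Any two bundles in the frontier are separated by a plain edge, and the sweep never gets stuck.*

*Proof.* If $v$ is not active, or is active by (R1), its top and bottom out-edges are plain. If it is active by (R2), its bundle is at the top of the frontier, with a plain edge below it. If it is active by (R3), a bundle and a plain edge are replaced by a bundle and a plain edge in the same order. This proves the first claim.

Suppose that $K\ne\{t\}$, and let $Q$ be an inclusion-minimal branch. No vertex of $Q$ is a cut-vertex of $K$. So it suffices to find a plain edge that enters $Q$. Assume that there is none. By $(*)$, some bundle enters $Q$.

If only the bundle of $u$ enters $Q$, then $Q$ together with the pocket of $u$ was a larger pocket when $u$ became active. This is a contradiction.

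If two bundles enter $Q$, take a plain edge $e$ between them. Its head is outside $Q$, so it reaches $t$ in $K-Q$. Contract the processed vertices to one vertex and join it to $t$ through the outer face. A cycle through the two bundles and $Q$ separates $e$ from the new edge, which contradicts planarity. ∎

Let $u$ be active, with target $y$. The sweep has three properties.

- **(P1)** If $y\ne t$, the bundle does not contain both the top and the bottom in-edge of $y$, because $y$ has a plain in-edge.
- **(P2)** If the pocket contains $z$, or the bundle contains an edge of the top path, then the $E$-edge of $u$ is on the top path. In that case $u$ has no $N$-edge. It cannot be descending by (R3) either, since its top in-edge is on the top path. Hence $u=z$. In particular, no pocket contains $z$.
- **(P3)** Suppose that $y\ne t$, that $u$ has an $N$-edge, and that the bundle contains the top in-edge of $y$. Then $y\ne z$ by (P2), so the head ports of the bundle are $(N)$ or $(N,W)$. The reflected statement also holds, including for $y=z$ by (R2).

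### 4.3 Proof of Lemma 2

Run the sweep. Call an $N$-edge *critical* if it is not the bottom in-edge of its head. Call an $S$-edge critical if it is not the top in-edge of its head.

A critical $N$-edge $(u,v)$ is the entire upper boundary of the face below it. The lower boundary is a directed path from $u$ to $v$. It starts with the $E$-edge of $u$ and enters each of its inner vertices through the top in-edge.

Outside the pockets, an $N$-edge that has head port $N$ or ends in $t$ is critical, and symmetrically for $S$-edges. Vertices inside pockets are handled by induction. So it suffices to deal with the critical edges.

*Inactive vertices.* Let $v$ be inactive with two out-edges, so that its slant is still open. The two edges cannot both be an entire side of the face between them, since $H$ is simple. Choose the slant so that $v$ has no critical edge. Choose all other open slants arbitrarily.

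*Active vertices.* Let $u$ be active, with target $y$.

**Case 1: neither the $N$-edge nor the $S$-edge of $u$ ends in $y$.** Suppose that the $N$-edge is critical. The lower boundary of the face below it passes through the pocket, if there is one, and has $y$ as an inner vertex. So $y\ne t$, and the bundle contains the top in-edge of $y$. By (P3), the $E$-edge of $u$ either has head port $N$ or can be made to fall by a falling filling.

A critical $S$-edge is symmetric. By (P1), the two edges are not both critical. If neither is critical, fill the pocket neutrally.

**Case 2: one of them, say the $N$-edge, ends in $y$.** Since $H$ is simple, there is a pocket, and a face lies between it and the edge $uy$. Exchange the two in the embedding, leaving the top-to-bottom sequences of ports at $u$ and $y$ unchanged. Fill the pocket neutrally.

The new $N$-edge of $u$ has head port $W$, so it imposes no condition. If the $S$-edge of $u$ is critical, then, as in Case 1, the bundle contained the bottom in-edge of $y$, with port $S$. That position now belongs to the $E$-edge $uy$, which therefore rises.

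An exchange permutes only consecutive in-edges that come from $u$ and its pocket. So it does not affect the argument for any other vertex. The scheme is thus good. By (P2) and (R2), the vertex $z$ stays on the top path and has the required ports. ∎

### 4.4 Proof of Lemma 3

Let $e_1,e_2,e_3$ be the edges of $s$ from top to bottom, with heads $h_1,h_2,h_3$. Let $K=H-s$. Let $P_i$ be the largest pocket of $e_i$, with exit $y_i$. If there is none, set $P_i=\emptyset$ and $y_i=h_i$, and regard $e_i$ as the only exit edge. Write $y=y_2$ and $z=y_1$.

**Choosing the embedding.** We say that the top is *blocked* if one of the following holds.

- **(B1)** Some branch of $K$ contains $h_1$ and $h_2$ but not $h_3$.
- **(B2)** The vertex $y\ne t$ has degree four, $P_2$ has one exit edge, and the edge opposite to it at $y$ leads to a vertex $m\ne s$. Moreover, some component $Y$ of $K-\{y,m\}$ contains $h_1$, contains neither $h_3$ nor $t$, has exactly one edge to $y$, and has at least one edge to $m$.

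The bottom is blocked if one of the conditions (B1′) and (B2′), obtained by exchanging $h_1$ and $h_3$, holds.

**Claim 1.** *If (B1) holds, the bottom is not blocked.*

*Proof.* Let $X$ be the branch, cut off by $c$. Observation 1 excludes (B1′).

Suppose that (B2′) holds, with component $Y'$. A path from $h_2$ to $h_1$ in $X$ passes through $y$, so $y\in X$. Hence $m$ and the neighbor of $y$ in $Y'$ lie in $X\cup\{c\}$. Since $Y'$ is connected and contains $h_3\notin X$, it contains $c$. Thus $m\in X$. But $c$ reaches $t$ outside $X$, so $t\in Y'$, a contradiction. ∎

By Claim 1 and its reflection, after possibly reflecting $H$ we may assume:

1. (B1) fails.
2. If (B2) holds, then so does (B2′).

If $y=z$, the edges $e_i$ with $y_i=y$ can be permuted together with their pockets. Put the edge $sy$ on top, if it exists. Then:

3. If $y=z$, neither $e_2$ nor $e_3$ ends in $y$.

This step preserves assumption 1, since (B1) is symmetric in $e_1,e_2$ and cannot hold when $y_1=y_2=y_3$. We use assumption 2 only when $y\ne z$.

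**The modified sweep.** Let $H'$ arise from $H$ by deleting $e_1$ and $P_1$. Then $(H',s,t)$ is a network, since a set violating $(*)$ would contain $z$ and would enlarge $P_1$. The vertex $z$ lies on its top path.

Run the sweep on $H'$, with special vertex $z$ if $z\ne t$. At the start, give $s$ the ports $(E,S)$, declare it active, and count it as having an $N$-edge in (R3). Lemma 4 is unaffected. Since (B1) fails, the pocket of $s$ does not contain $z$. It is therefore $P_2$, and the target of $s$ is $y$.

In (P2), the vertex $u$ may now also be $s$ or $y$. So Section 4.3 applies to all vertices, except to $s$, and except to $y$ if the pocket of $y$ contains $z$.

**The vertex $s$.** If $y=t$, then paths from $e_1$ and $e_3$ reach $t$ on opposite sides of the bundle. So (b) holds and, by parity, $\deg(t)=3$. Hence $P_2\ne\emptyset$ and it has one exit edge. If $y=z\ne t$, the same conclusion follows from assumption 3, since $z$ has at most two in-edges in $H'$ and one is plain. If $y\notin\{z,t\}$, the bundle has head ports $(N)$ or $(N,W)$.

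Suppose that $e_3$ does not end in $y$. The bundle contains the top in-edge of $y$, so $e_3$ is not critical, as in Case 1. By the previous paragraph, $e_2$ either has head port $N$ or can be made to fall by a falling filling.

Suppose that $e_3$ ends in $y$. Then $y\notin\{z,t\}$. Exchange $e_3$ with $P_2$ as in Case 2. The new $E$-edge has head port $N$, and the new $S$-edge has head port $W$.

In both cases, the $E$-edge of $s$ falls and its $S$-edge imposes no condition.

**The vertex $y$.** Suppose that $y$ is active and its pocket $P$ contains $z$. Then $y\neq z$, and $y$ is descending by (R3). Fill $P$ neutrally, using Lemma 2 with special vertex $z$. Let $m$ be the exit of $P$. The bundle of $y$ contains the top in-edge of $m$. So, as in Case 1, the $S$-edge of $y$ can be critical only if it ends in $m$.

Assume that it does. Then (B2) holds with $Y=P\cup P_1$. By assumption 2, (B2′) holds with the same $m$ and a component $Y'$. The four edges of $y$ are the exit edge of $P_2$ and edges to $Y$, $m$, and $Y'$. Hence every edge leaving $\{s,y\}\cup P_2\cup Y\cup Y'$ is an in-edge of $m$.

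The path from $s$ through $e_2$ and $y$ to $m$ has $Y$ above it and $Y'$ below it. So $ym$ is neither the top nor the bottom in-edge of $m$.

If $m=t$, then (b) holds and $\deg(t)=3$. Exactly three edges of $H$ then leave $Y$, one to each of $s,y,t$. This is impossible, as all degrees in $Y$ are even. So $m\ne t$, and $ym$ is the middle one of three in-edges. Its head port is $W$, and it imposes no condition.

**Restoring $e_1$.** Put $e_1$ and $P_1$ back above the top path, and give $e_1$ tail port $N$.

Suppose that $z\ne t$. Then $P_1$ has at most two exit edges. A single one gets the unused port $N$ of $z$. If there are two, then $z$ has one in-edge and one out-edge in $H'$. Move that in-edge from port $W$ to port $S$, and give the exit edges the ports $(N,W)$. The moved edge lies on the top path, so its tail port is not $S$. It neither fell nor rose before. Hence the scheme stays good.

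Suppose that $z=t$. Then there is one exit edge. In case (a) this is immediate. In case (b), their number is odd and at most two.

In all cases we can give $P_1$ a falling filling, if it is non-empty. So $e_1$ falls, unless it is the top in-edge of $t$. Since the $E$-edge of $s$ falls, the scheme is good. ∎

## 5 Layouts of 4-Planar Graphs

### 5.1 Combining the Blocks

**Lemma 5.** *Let $B$ be a block of a 4-planar graph and let $c\in V(B)$ have $\deg_B(c)\le3$. Then $B$ has a scheme with one source, with $c$ as its only sink, and with at most one curl. A curl is an upper curl and is the top in-edge of $c$. The scheme is good for every choice of ports at $c$ that gives port $N$ to the curl.*

*Proof.* Embed $B$ with an edge $sc$ on the outer face. If $\deg_B(s)\le3$, apply Lemma 2 to $(B,s,c)$. Otherwise, apply Lemma 3(a) to $(B-sc,s,c)$. There $s$ and $c$ are not adjacent, so the $N$-edge and the $E$-edge of $s$ both fall. Add $sc$ on top as a curl. ∎

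**Lemma 6.** *A connected 4-planar graph that is not 4-regular has a good scheme with at most one curl per block. If it is biconnected, the scheme has one source.*

*Proof.* Root the block tree at a vertex of degree at most three. Apply Lemma 5 to each block, where $c$ is its vertex closest to the root. We attach the blocks from the root outwards.

Consider the child blocks of a vertex $c$. The unused ports of $c$ among $(N,W,S)$ form an interval, unless $c$ uses exactly $W$ and $E$. In that case, move its in-edge from $W$ to a port in $\{N,S\}$ that differs from its tail port. This edge neither fell nor rose, so the scheme stays good.

Divide the interval among the child blocks. A block with a curl has at least two edges at $c$, so its part contains $N$ or $S$. If its part does not contain $N$, reflect its scheme. Draw each child block in a small region to the left of $c$, at the position among the in-edges given by its ports. ∎

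### 5.2 The Main Theorems

**Theorem 1.** *Every biconnected 4-planar graph with $n$ vertices has an SC$_2$-layout on an $O(n^2)\times O(n^2)$ grid. If the graph is not 4-regular, an $O(n)\times O(n^2)$ grid suffices.*

**Theorem 2.** *Every connected 4-planar graph has a smooth orthogonal layout within the bounds of Theorem 1 in which at most one edge of each block has complexity three and all other edges have complexity at most two.*

*Proof of Theorems 1 and 2.* If the graph $G$ is not 4-regular, combine Lemmas 6 and 1.

Let $G$ be 4-regular. Take a leaf-block $B$, or $B=G$ if $G$ is biconnected. All degrees in $B$ are even, and $B$ has an edge $sq$ neither end of which is a cut-vertex. Apply Lemma 3(b) to $(B-sq,s,q)$, and add $sq$ on top as a curl.

Let $pq$ be the bottom in-edge of $q$. Its tail port is $E$ or $S$. Give the other three in-edges of $q$ the ports $(N,W,S)$. Add a new sink $t'$, redirect $pq$ to port $S$ of $t'$, and add an edge $qt'$ with ports $E$ and $W$. The scheme is good, because every $N$-edge or $S$-edge into $q$ was treated as an edge into the sink. Attach the other blocks as in Lemma 6, apply Lemma 1, and delete $t'$.

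It remains to draw $pq$ with two pieces, ending at port $E$ of $q$. Every vertex has a directed path to $p$ or $q$. So the layout lies in the half-plane $x\le x^*$, where $x^*=\max(x_p,x_q)$.

*Tail port $E$.* In $\Gamma$, horizontal segments ran from both $p$ and $q$ beyond $x^*$. Keep the one at the leftmost of the two vertices, up to $x^*$. Join $(x^*,y_p)$ to $(x^*,y_q)$ by a half circle to the right.

*Tail port $S$.* Then $p$ is a lower hook, and $pt'$ was a tooth. The $E$-edge of $p$ starts a directed path to $q$, so $x_p<x_q=x^*$, and $pt'$ was the last tooth of its comb. Let $\rho=x_q-x_p$. Draw a quarter circle from $p$ to $(x_q,y_p-\rho)$, followed by a half circle to the right that ends in $q$.

The quarter circle stays in the box of $p$. The only other part of the layout in this box to the right of $p$ is the $E$-edge of $p$ with its subtree. That part lies on or above the lower half circle spanning $[x_p,x_q]$ at height $y_p$. The quarter circle passes below it.

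In both cases, the half circle meets the half-plane $x\le x^*$ only at its ends, and its radius is $O(n^2)$. ∎

## 6 Conclusions

We showed that biconnected 4-planar graphs admit smooth orthogonal layouts that have both polynomial area and the optimal worst-case edge complexity. The proofs are constructive and give a polynomial-time algorithm.

For graphs with cut-vertices, our construction leaves one edge per block with three pieces. Drawing such a curl with two pieces uses a three-quarter circle that extends as far to the left of its source as to the right. This may double the width at each level of nested blocks, and we do not know whether that can be avoided. It also remains open whether the area can be lowered to $O(n^3)$ for 4-regular graphs, or to $O(n^2)$ for all biconnected graphs.
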